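# A short proof of the oracle inequalities for the lasso in the Cox model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Huang, Sun, Ying, Yu and Zhang (2013), their Theorem 3.1. It is the usual lasso argument for linear regression plus one termwise use of $e^x\ge1+x$. It needs no localization, symmetrization, third derivatives or differential inequalities. It also gives more: the condition $\tau\le1/e$ is relaxed to $\tau<1$, and all three constants decrease. Two separate sections treat the probabilistic Theorems 3.2 and 4.1 of that paper.

## 1. The theorem

Let $N_1,\dots,N_n$ be counting processes without common jumps, with compensators
$$d\Lambda_i(t)=Y_i(t)e^{Z_i(t)'\beta^o}\,d\Lambda_0(t).$$
The at-risk indicators $Y_i(t)\in\{0,1\}$ and the covariates $Z_i(t)\in\mathbb R^p$ are predictable. Write $\bar N=\sum_iN_i$ and $u^{\otimes2}=uu'$. For $\lambda>0$, the lasso $\hat\beta$ is any minimizer of $\ell(\beta)+\lambda|\beta|_1$, where
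$$\ell(\beta)=\frac1n\sum_i\int_0^\infty\Big\{\log\sum_kY_ke^{Z_k'\beta}-Z_i'\beta\Big\}\,dN_i .$$
Suppressing the time argument, put
$$w_i(\beta)=\frac{Y_ie^{Z_i'\beta}}{\sum_kY_ke^{Z_k'\beta}},\qquad \bar Z(\beta)=\sum_iw_i(\beta)Z_i,\qquad V=\sum_iw_i(\beta^o)\{Z_i-\bar Z(\beta^o)\}^{\otimes2},$$
with $0/0=0$. Differentiation gives the standard formulas
$$\dot\ell(\beta)=\frac1n\sum_i\int\{\bar Z(\beta)-Z_i\}\,dN_i,\qquad H:=\ddot\ell(\beta^o)=\frac1n\int V\,d\bar N .$$
The symmetric Bregman divergence between $\beta^o+h$ and $\beta^o$ is
$$D(h)=h'\{\dot\ell(\beta^o+h)-\dot\ell(\beta^o)\}=\frac1n\int h'\{\bar Z(\beta^o+h)-\bar Z(\beta^o)\}\,d\bar N .$$

Let $S$ be the support of $\beta^o$, with $d=|S|\ge1$. Fix $\xi>1$ and $q\ge1$. Let $\kappa,F_q>0$ satisfy
$$b'Hb\ge\frac{\kappa^2|b_S|_1^2}{d},\qquad b'Hb\ge\frac{F_q|b_S|_1|b|_q}{d^{1/q}}\qquad\text{whenever } |b_{S^c}|_1\le\xi|b_S|_1. \tag{1}$$
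The largest such $\kappa$ and $F_q$ are the *compatibility factor* and the *weak cone invertibility factor*. As in [1], the condition on the covariates is
$$|Z_i(t)-Z_k(t)|_\infty\le K\qquad\text{for all } i,k,t. \tag{2}$$

**Theorem 1.** *Assume (2) and $\tau:=K(\xi+1)d\lambda/(2\kappa^2)<1$. On the event*
$$|\dot\ell(\beta^o)|_\infty\le\frac{\xi-1}{\xi+1}\,\lambda, \tag{3}$$
*the error $h=\hat\beta-\beta^o$ satisfies, with $C=1/(1-\tau)$,*
$$D(h)\le C\,\frac{4\xi^2\lambda^2d}{(\xi+1)^2\kappa^2},\qquad |h|_1\le C\,\frac{(\xi+1)d\lambda}{2\kappa^2},\qquad |h|_q\le C\,\frac{2\xi d^{1/q}\lambda}{(\xi+1)F_q}. \tag{4}$$

Theorem 3.1 of [1] asserts (4) for $\tau\le1/e$ with $C=e^\eta$, where $\eta$ is the smaller root of $\eta e^{-\eta}=\tau$. Since $e^\eta(1-\tau)=e^\eta-\eta\ge1$, Theorem 1 implies it in full.

## 2. Earlier proofs and what is new

The difficulty is that (1) gives curvature only at $\beta^o$, and $\hat\beta$ is not known in advance to be near $\beta^o$. I know of two earlier methods for this.

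**Localization.** The proof in [1] sharpens an inequality of Hjort and Pollard [2]. It symmetrizes a double sum over pairs of individuals to obtain $D(h)\ge e^{-K|h|_1}h'Hh$. This leads to $Re^{-R}\le\tau$ for $R=K|h|_1$, which does not exclude large $R$. The basic inequality is therefore extended along the segment from $\beta^o$ to $\hat\beta$, and a connectedness argument selects the smaller root. The scheme also appears in [3] and is followed in [4]. Later papers, from [5] to the 2026 paper [6], use the result by citation.

**Self-concordance.** Bach's method [7] bounds the third derivative along a segment by a multiple of the second, solves the resulting differential inequality, and integrates again. It has been applied to $\ell_1$-penalized estimators in [7, 8, 9]. A further scalar estimate turns its conclusion into a curvature bound with factor $1/(1+R)$; see [10, Lemma 9] for the logistic loss and [11, Lemma 13] for a multinomial version. The inequality in our Lemma can be obtained this way too, so I claim novelty only for its derivation and its use here.

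**This proof.** Adding a constant to all the numbers $h'Z_i$ in a risk set changes neither $h'Vh$ nor the integrand of $D(h)$. We choose the constant that turns them into log-likelihood ratios. The curvature bound then holds term by term. Of the self-concordance argument, only the final scalar estimate remains. The resulting inequality for the error is linear, so there is no root to select, and no point between $\beta^o$ and $\hat\beta$ is examined.

Comparing a divergence with the second moment of a log-likelihood ratio is an idea from density estimation; see Barron and Sheu [12, Lemma 1]. The basic inequality (6) and the completion of the square below are standard lasso steps and occur in [1]. They are proved again here.

## 3. Proof of Theorem 1

**Lemma.** *Under (2), $\;h'Hh\le(1+K|h|_1)\,D(h)$ for every $h\in\mathbb R^p$.*

*Proof.* Let $R=K|h|_1$. For $x\ge0$, the inequality $e^x\ge1+x$ gives both $e^x-1\ge x$ and $1-e^{-x}\ge x/(1+x)$. Hence
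$$a^2\le(1+R)\,a\,(e^a-1)\qquad\text{for all } a\ge-R. \tag{5}$$
Fix an event time. For the individuals at risk, let $w_i=w_i(\beta^o)$, $v_i=w_i(\beta^o+h)$ and
$$a_i=\log\frac{v_i}{w_i}=h'Z_i-\log\sum_kw_ke^{h'Z_k}\ \ge\ h'Z_i-\max_kh'Z_k\ \ge\ -R .$$
Since $a_i-h'Z_i$ does not depend on $i$, the number $h'Vh$ is the variance of $(a_i)$ under $(w_i)$. By (5) and $\sum_i(v_i-w_i)=0$,
$$h'Vh\le\sum_iw_ia_i^2\le(1+R)\sum_i(v_i-w_i)a_i=(1+R)\,h'\{\bar Z(\beta^o+h)-\bar Z(\beta^o)\}.$$
Integrate against $d\bar N/n$. ∎

*Proof of Theorem 1.* Assume $h\ne0$, and write
$$D=D(h),\qquad s=|h_S|_1,\qquad \mu=\frac{2\lambda}{\xi+1},\qquad c=1+K|h|_1 .$$
By optimality, $-\dot\ell(\hat\beta)$ is a subgradient of $\lambda|\cdot|_1$ at $\hat\beta$. Thus
$$h'\dot\ell(\hat\beta)\le\lambda(|\beta^o|_1-|\hat\beta|_1)\le\lambda(2s-|h|_1).$$
By (3), $-h'\dot\ell(\beta^o)\le(\lambda-\mu)|h|_1$. Adding the two inequalities gives
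$$D\le2\lambda s-\mu|h|_1\le\xi\mu s. \tag{6}$$
The Lemma gives $D\ge0$, so $|h|_1\le(\xi+1)s$. Hence $s>0$ and (1) applies to $h$. By the Lemma again,
$$\frac{\kappa^2s^2}{d}\le cD,\qquad \frac{F_q\,s\,|h|_q}{d^{1/q}}\le cD. \tag{7}$$
Substituting $D\le\xi\mu s$ in (7) and dividing by $s$, we get
$$D\le\xi\mu s\le c\,\frac{(\xi\mu)^2d}{\kappa^2},\qquad |h|_q\le c\,\frac{\xi\mu d^{1/q}}{F_q}.$$
By (6), (7) and completing the square,
$$\mu|h|_1\le2\lambda s-\frac{\kappa^2s^2}{cd}\le c\,\frac{\lambda^2d}{\kappa^2}.$$
These are the three bounds (4) with $c$ in place of $C$. The last gives $c=1+K|h|_1\le1+c\tau$, so $c\le1/(1-\tau)$. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

**Remark (the best constant).** The function $(e^a-1)/a$ is increasing, so (5) also holds with $c=R/(1-e^{-R})$ in place of $1+R$. The last step, $R\le c\tau$, then reads $1-e^{-R}\le\tau$. Thus (4) holds with $C=-\tau^{-1}\log(1-\tau)$.

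No smaller function of $\tau$ alone works. Take $p=K=1$, an integer $r\ge2$, $\beta^o=\log r$, and $r^2+1$ individuals at risk throughout. Let $Z_1=1$ and $Z_i=0$ otherwise. Suppose there are $r+1$ events, exactly one of them from individual 1. Then
$$\dot\ell(\beta^o+h)=\kappa^2\,\frac{(r+1)(e^h-1)}{r+e^h},$$
so (3) holds. Put $\theta=\lambda/\kappa^2=2\tau/(\xi+1)$. If $\theta<1$, the lasso error satisfies $|h|\to-\log(1-\theta)$ as $r\to\infty$. If $\theta\ge1$, then $\hat\beta=0$ and $|h|=\log r$. Letting $\xi\downarrow1$ proves the claim, and shows that no finite $C(\tau)$ exists for $\tau\ge1$.

## 4. The probability of the event (3)

**Corollary 2.** *Assume (2) and $N_i(\infty)\le1$ for all $i$. Let $0<\varepsilon<1$ and*
$$\lambda=\frac{\xi+1}{\xi-1}\,K\sqrt{\frac2n\log\frac{2p}{\varepsilon}} .$$
*For any constants $\kappa,F_q>0$ with $\tau<1$, the bounds (4) hold with probability at least $P\{(1)\text{ holds}\}-\varepsilon$.*

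This contains Theorem 3.2 of [1]. The argument for this step is theirs.

*Proof.* Let $U_j(t)=\sum_i\int_0^t\{Z_{ij}-\bar Z_j(\beta^o)\}\,dN_i$. Its compensator vanishes by the definition of $\bar Z$. It has at most $n$ jumps, each of size at most $K$, so it is a bounded martingale.

Let $T_k$ be the $k$th event time, or $\infty$ if there is none. By optional sampling, $X_k=U_j(T_k)$, with $X_0=0$, is a martingale with increments bounded by $K$. Moreover $X_n=-n\dot\ell_j(\beta^o)$. For any such martingale, Azuma's inequality [13] states that $P(|X_n|>nKx)\le2e^{-nx^2/2}$. Take $x=\sqrt{(2/n)\log(2p/\varepsilon)}$ and sum over $j$. Then (3) fails with probability at most $\varepsilon$, and Theorem 1 applies. ∎

## 5. Lower bounds for the factors

Theorem 4.1 of [1] compares $H$ with a population matrix. Its proof, followed in [14], uses a specially derived Bernstein inequality for degenerate $V$-statistics and a lower bound on the size of the risk set. We keep its two truncations and replace both of these tools by bounded differences. One constant in the printed statement needs a correction, explained below.

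Assume, as there, that the processes $(Y_i,Z_i)$ are i.i.d. and $N_i(\infty)\le1$. Assume that $\Lambda_0$ is continuous, as the variation formula in [1, §2.3] requires. For i.i.d. covariates, the boundedness hypothesis means that each $Z_{1j}(t)$ lies almost surely in a nonrandom interval of length $K$. By Fubini's theorem, the exceptional times are almost surely $\Lambda_0$-null. They carry no events and can be ignored.

Fix $t^*,M>0$ and $0<\varepsilon<1/2$. All integrals in this section are over $[0,t^*]$. Put
$$W_i=Y_i\min\{M,e^{Z_i'\beta^o}\},\qquad m=\frac{E[W_1Z_1]}{EW_1},\qquad \Sigma=\int E[W_1(Z_1-m)^{\otimes2}]\,d\Lambda_0,$$
$$B=M\Lambda_0(t^*),\qquad L=\sqrt{\frac2n\log\frac{p(p+1)}{\varepsilon}}\ \ge\ \frac1{\sqrt n}.$$
A weighted mean with total weight zero is taken to be $EZ_1$.

**Theorem 3.** *With probability at least $1-2\varepsilon$,*
$$b'Hb\ge b'\Sigma b-(1+B)K^2L\,|b|_1^2\qquad\text{for all } b\in\mathbb R^p .$$

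We use two textbook facts.

* **Stochastic exponential** [15, Ch. II]. Let $\bar\Lambda=\sum_i\Lambda_i$ and let $g$ be predictable with $|g|\le1/2$. Then $E\exp\{\int\log(1+g)\,d\bar N-\int g\,d\bar\Lambda\}\le1$, because the corresponding process is a nonnegative local martingale starting at 1.
* **Bounded differences** [16]. If a function $f$ of $n$ independent variables changes by at most $\delta$ when one variable is changed, then $P(|f-Ef|>y)\le2e^{-2y^2/(n\delta^2)}$.

*Proof.* A distribution on an interval of length $K$ has variance at most $K^2/4$. Therefore
$$|V_{jk}|\le K^2/4,\qquad E[W_1(Z_{1j}-m_j)^2]\le MK^2/4,\qquad |\Sigma_{jk}|\le BK^2/4 .$$
The claim is thus trivial if $L\ge1$, so assume $L<1$. Let $\tilde Z$ be the mean of the $Z_i$ with weights $W_i$, and set
$$H_1=\frac1n\int V\,d\bar N,\qquad H_2=\frac1n\int V\,d\bar\Lambda,\qquad G=\frac1n\int\sum_iW_i(Z_i-\tilde Z)^{\otimes2}\,d\Lambda_0 .$$
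Clearly $H\succeq H_1$. Also $H_2\succeq G$, because lowering the weights and then recentring at the new mean can only decrease a weighted sum of squares. It suffices to prove the following two bounds, each with failure probability at most $\varepsilon$.

*(a) $\max_{j,k}|(H_1-H_2)_{jk}|\le K^2L$.* Take $g=\pm LV_{jk}/K^2$, so that $|g|\le L/4$. Since $\log(1+g)\ge g-g^2$ and $\bar N\le n$, the first fact gives
$$E\exp\{\pm nL(H_1-H_2)_{jk}/K^2\}\le e^{nL^2/16}.$$
By Markov's inequality, $\pm(H_1-H_2)_{jk}>K^2L$ has probability at most $e^{-nL^2/2}=\varepsilon/\{p(p+1)\}$. Sum over both signs and all $j\le k$.

*(b) $\max_{j,k}|(G-\Sigma)_{jk}|\le BK^2L$.* Adding a point $z$ of weight $W\le M$ to points of total weight $T$ and mean $u$ adds
$$\frac{WT}{W+T}(z-u)^{\otimes2}$$
to their centred sum of squares. Here $z_j-u_j\in[-\alpha,\alpha']$ and $z_k-u_k\in[-\gamma,\gamma']$, where the four numbers are nonnegative, do not depend on $(W,z)$, and satisfy $\alpha+\alpha'=\gamma+\gamma'=K$. The added $(j,k)$ entry therefore lies in
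$$[-M(\alpha\gamma'+\alpha'\gamma),\ M(\alpha\gamma+\alpha'\gamma')],$$
an interval of length $MK^2$. So changing one individual changes $G_{jk}$ by at most $BK^2/n$. The second fact and a union bound give $\max_{j,k}|(G-EG)_{jk}|\le BK^2L/2$ with probability at least $1-\varepsilon$.

For the bias, let $\Delta=n^{-1}\sum_iW_i(Z_i-m)$. Recentring gives
$$\Sigma-EG=\int E[\Delta(\tilde Z-m)']\,d\Lambda_0 .$$
The summands of $\Delta$ are i.i.d. with mean zero, so $E\Delta_j^2\le M^2K^2/(4n)$. Since $|\tilde Z_k-m_k|\le K$, we obtain $|(\Sigma-EG)_{jk}|\le BK^2/(2\sqrt n)\le BK^2L/2$. ∎

**Consequence for the factors.** Let $\phi(A)$ be the infimum of $b'Ab/\psi(b)$ over nonzero $b$ in the cone in (1), where $\psi(b)$ is one of
$$|b_S|_1^2/d,\qquad |b_S|_1|b|_q/d^{1/q},\qquad |b|_2^2 .$$
These choices give the squared compatibility factor, the weak cone invertibility factor and the squared restricted eigenvalue. In each case Hölder's inequality gives $|b|_1^2\le(\xi+1)^2|b_S|_1^2\le d(\xi+1)^2\psi(b)$ on the cone. Hence, with probability at least $1-2\varepsilon$,
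$$\phi(H)\ge\phi(\Sigma)-d(\xi+1)^2K^2\{1+M\Lambda_0(t^*)\}L. \tag{8}$$

**Comparison with the printed statement.** Theorem 4.1 of [1] has probability $1-3\varepsilon$ and error term
$$d(\xi+1)^2K^2\big[\{1+\Lambda_0(t^*)\}L+2\Lambda_0(t^*)\,t_{n,p,\varepsilon}^2/r_*\big].$$
Here $r_*=EW_1(t^*)$, and $t_{n,p,\varepsilon}$ depends only on its indices and tends to zero as $n\to\infty$. The original proof actually incurs an additional failure probability, as recorded in [5].

For $M\le1$, (8) is stronger than the printed bound. For $M>1$, (8) has a factor $M$ that the printed bound lacks, and I do not prove the printed version. It is false for large $M$, as the following example shows.

Take $p=K=t^*=1$, $\Lambda_0(t)=t$ and $e^{\beta^o}=M$, an integer at least 2. Let $Z_i$ be the indicator of one of the $M$ intervals $((k-1)/M,k/M]$, chosen independently and uniformly at time zero. Each individual is at risk until its event or time 1.

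Every cumulative hazard is at most 2. So for $0<t\le1$,
$$E[W_1;\,Z_1=1]\ge e^{-2},\qquad E[W_1;\,Z_1=0]\ge e^{-2}/2 .$$
Hence $\Sigma\ge e^{-2}/3$ and $r_*\ge e^{-2}$, for every $M$. On the other hand, $V=0$ if nobody at risk has $Z_i=1$, and $V\le n/M$ otherwise. Thus $H\le n/M$. Fix $n$ so large that the printed error is below $e^{-2}/6$ for every $M$, and take $M>6e^2n$. Since $\phi(A)=A$ when $p=1$, the printed inequality then fails almost surely.

## References

1. J. Huang, T. Sun, Z. Ying, Y. Yu and C.-H. Zhang. Oracle inequalities for the lasso in the Cox model. *Ann. Statist.* 41 (2013), 1142–1165. arXiv:1306.4847.
2. N. L. Hjort and D. Pollard. Asymptotics for minimisers of convex processes. Preprint, 1993.
3. J. Huang and C.-H. Zhang. Estimation and selection via absolute penalized convex minimization and its multistage adaptive applications. arXiv:1112.6363.
4. T. Honda and R. Yabe. Variable selection and structure identification for varying coefficient Cox models. arXiv:1607.05415.
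5. Y. Yu, J. Bradic and R. J. Samworth. Confidence intervals for high-dimensional Cox models. arXiv:1803.01150.
6. Y. Fan, L. Gao, D. Li and J. Lv. HSCI: Neyman-orthogonal causal inference under high-dimensional proportional hazards. arXiv:2606.14132.
7. F. Bach. Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4 (2010), 384–414.
8. D. Ostrovskii and F. Bach. Finite-sample analysis of M-estimators using self-concordance. arXiv:1810.06838.
9. S. Lemler. Oracle inequalities for the Lasso in the high-dimensional Aalen multiplicative intensity model. arXiv:1206.5628.
10. L. Faury, M. Abeille, C. Calauzènes and O. Fercoq. Improved optimistic algorithms for logistic bandits. arXiv:2002.07530.
11. S. Amani and C. Thrampoulidis. UCB-based algorithms for multinomial logistic regression bandits. arXiv:2103.11489.
12. A. R. Barron and C.-H. Sheu. Approximation of density functions by sequences of exponential families. *Ann. Statist.* 19 (1991), 1347–1369.
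13. K. Azuma. Weighted sums of certain dependent random variables. *Tôhoku Math. J.* 19 (1967), 357–367.
14. J. Fan, W. Gong and Q. Sun. A provable two-stage algorithm for penalized hazards regression. arXiv:2107.02730.
15. P. K. Andersen, Ø. Borgan, R. D. Gill and N. Keiding. *Statistical Models Based on Counting Processes.* Springer, 1993.
16. C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics 1989*, Cambridge Univ. Press, 148–188.
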